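\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\la}{\lambda}
\newcommand{\pa}{\partial}
\newcommand{\ep}{\epsilon}
\newcommand{\cL}{\mathcal L}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fj}{\mathfrak j}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\ad}{\mathrm{ad}\,}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\oT}{\overline{T\Sigma}}

\title{Exact realization of Dirac bracket algebras through first class
functions in star-product commutator algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
It is determined when the realization of a Dirac bracket algebra through first class functions extends to all orders of a star-product commutator. This happens if and only if the normal bundle of the constraint surface contains the tangent bundle with the opposite symplectic form. Otherwise the realization fails at second order. For $2J$ second class constraints on $\R^{2N}$ the condition reduces to $2J\ge N$.
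\end{abstract}

{\bf 1.}
Quantization of a system with second class constraints usually starts by altering the system. Dirac \cite{D} alters the bracket, and the conversion methods \cite{BFF} enlarge the phase space. Bratchikov \cite{B1} showed that classically neither step is needed. The Dirac bracket algebra is a quotient of the algebra of first class functions with the original Poisson bracket. He also placed this quotient in the commutator algebra of a star product, but only modulo the deformation parameter $\la$, so that all quantum corrections are discarded. The sequels \cite{B2} remain at the classical level.

In this paper we find exactly when the realization of \cite{B1} holds to all orders in $\la$. We work on an arbitrary symplectic manifold with an arbitrary real differential star product. The answer depends only on the tangent and normal bundles of the constraint surface. If the number of constraints is at least twice the dimension of the surface, an exact realization always exists. If it is less than that dimension, none exists. Between these bounds there is a topological criterion. In every case the order $\la^2$ decides the matter.

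Earlier constructions that keep the higher orders deform the Dirac bracket by terms with higher derivatives. Batalin, Grigoriev and Lyakhovich \cite{BGL} build a star product for it by BRST methods. Krivoruchenko, Raduta and Faessler \cite{KRF} obtain a deformed bracket from the Moyal product, assuming a global symplectic basis of constraints. Here no such terms are allowed. As in \cite{B1}, the realization is one of Lie algebras.

When there are no constraints, the corrections cannot be removed, by the theorem of Groenewold and Van Hove \cite{G,VH}. Prequantization \cite{VH,So} avoids that theorem by doubling the number of variables. Its uniqueness under additional conditions was studied by Joseph \cite{J}; see \cite{Go} for a review. Our existence proof uses prequantization, the presentation of a symplectic manifold as a second class surface in its twisted cotangent bundle \cite{GL,BGL}, and minimal coupling \cite{S}. The new results are the global criterion and its necessity for arbitrary subalgebras and quotients. One step of the necessity proof is modelled on Rudakov's analysis of tensor modules \cite{R}.

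\bigskip

{\bf 2.}
We first fix notation and formulate the problem. Let $(M,\omega)$ be a symplectic manifold of dimension $2N$. We put $A=C^\infty(M,\R)$, $i_{X_f}\omega=-df$ and $[f,g]=X_fg$. Let $\Sigma\subset M$ be a closed submanifold, given locally by $2J$ second class constraints $\varphi_j=0$. It is symplectic, of dimension $2n$ with $n=N-J$, and we assume $n\ge1$. We have
\[
TM|_\Sigma=T\Sigma\oplus\nu ,
\]
where $\nu$ is the symplectic normal bundle. The bundle $T\Sigma$ with the form $-\omega$ is denoted by $\oT$.

Let $\Phi\subset A$ be the ideal of $\Sigma$. The Dirac bracket algebra $A_D/\Phi$ is $C^\infty(\Sigma)$ with the Poisson bracket of $\omega|_\Sigma$. A function $F$ is first class if $X_F$ is tangent to $\Sigma$, or equivalently if $dF$ vanishes on $\nu$. Such functions form a Lie algebra $\Omega$. With $\Upsilon=\Omega\cap\Phi$, the result of \cite{B1} is that restriction to $\Sigma$ gives
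\begin{equation}\label{class}
\Omega/\Upsilon\cong A_D/\Phi .
\end{equation}

Let $*$ be a star product on $A[[\la]]$ given by real bidifferential operators. Its commutator algebra $\tilde A_c$ has the bracket
\[
[F,G]_c=\frac1{2\la}(F*G-G*F)=[F_0,G_0]+O(\la),
\]
where $F_0$ denotes the leading term of $F$.

We use the classification of star products \cite{De,GR} in the following form (see also \cite{N}). On a good cover there are local derivations
\[
\cE_i=\la\pa_\la+(\mbox{Liouville vector field})+O(\la),\qquad
\cE_i-\cE_j=[d_{ij},\cdot\,]_c .
\]
The constants $d_{ij}+d_{jk}+d_{ki}$ define a class $d\in H^2(M,\R)[[\la]]$. We fix its universal sign by $d=[\omega]+O(\la)$. After an equivalence transformation, $[\,,]_c$ agrees modulo $\la^2$ with the Poisson bracket of a closed form $\omega+\la\omega_1$. The characteristic class is determined by
\begin{equation}\label{cl}
(1-\la\pa_\la)\,\cl(*)=d,\qquad \cl(*)=[\omega]+\la[\omega_1]+O(\la^2).
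\end{equation}
Two star products on $(M,\omega)$ are equivalent if and only if their classes agree. The Moyal product and Fedosov's product with Weyl curvature $\omega$ have class $[\omega]$.

To treat all classes together, let $\sigma=\omega|_\Sigma+\la\sigma_1+\dots$ be a series of closed 2-forms on $\Sigma$. Let $D_\sigma$ be $C^\infty(\Sigma)[[\la]]$ with the Poisson bracket of $\sigma$. For $\sigma=\omega|_\Sigma$ this is the undeformed Dirac bracket algebra $(A_D/\Phi)[[\la]]$.

A {\it realization modulo $\la^k$} consists of such a $\sigma$, a Lie $\R[[\la]]$-subalgebra $\cL\subset\tilde A_c/\la^k$, and a map $T$ with three properties.
\begin{itemize}
\item[(i)] $F_0\in\Omega$ for every $F\in\cL$.
\item[(ii)] $TF=(F+\la T_1F+\la^2T_2F+\dots)|_\Sigma$, where the $T_j$ are differential operators of any order.
\item[(iii)] $T$ is a Lie homomorphism of $\cL$ onto $D_\sigma/\la^k$.
\end{itemize}
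For $k=\infty$ the realization is called {\it exact}. The kernel $\cK$ of $T$ on $\cL$ is an ideal whose leading terms lie in $\Upsilon$. It plays the role of the first class constraints, and $\cL/\cK\cong D_\sigma/\la^k$. The definition is invariant under equivalences of star products.

Equation (\ref{class}) is a realization with $k=1$. One with $k=2$ also always exists: apply (\ref{class}) to the form $\omega+\la\omega_1$ over $\R[\la]/\la^2$. Our aim is to prove the following.

\medskip
\noindent{\bf Theorem.} {\it The following conditions are equivalent.
\begin{itemize}
\item[\rm(a)] There is a realization modulo $\la^3$.
\item[\rm(b)] There is an exact realization.
\item[\rm(c)] $\nu$ has a symplectic subbundle isomorphic to $\oT$.
\end{itemize}
When they hold, $\sigma$ may be any series as above that represents $\cl(*)|_\Sigma$. In particular, if $\cl(*)|_\Sigma=[\omega|_\Sigma]$, then $\cL/\cK$ can be taken to be the undeformed Dirac bracket algebra.}
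\medskip

Clearly (b) implies (a).

\bigskip

{\bf 3.}
Let $\nu\cong\oT\oplus E$, where $E$ is a symplectic bundle of rank $2r$, and let $\sigma$ represent $\cl(*)|_\Sigma$. We construct an exact realization in a model and then transfer it to $M$.

Take a locally finite good cover of $\Sigma$ by charts $O_i$. On each chart choose coordinates $q^\alpha$, canonical linear coordinates $e$ on the fibres of $E$, and a series of 1-forms $\vartheta_i$ with $d\vartheta_i=\sigma$. Give $Y_i=O_i\times\R^{2n}\times\R^{2r}$ the canonical coordinates $(q,p,e)$, with $[p_\alpha,q^\beta]=\delta_\alpha^\beta$, and the Moyal product. If $P$ denotes the Poisson bidifferential operator, then
\begin{equation}\label{moyal}
[F,G]_c=[F,G]+\frac{\la^2}6P^3(F,G)+\frac{\la^4}{120}P^5(F,G)+\dots
\end{equation}

Let $\fa$ be the space of series of the form
\[
v^\alpha(q)p_\alpha+k(q,e)+h(q),
\]
where $k$ is a quadratic form in $e$. Give $q,e,p$ the weights $0,1,2$. Each factor $P$ lowers the total weight by 2. Hence
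\begin{equation}\label{exact}
[F,G]_c=[F,G]
\end{equation}
when $F\in\fa$ and $G$ is either in $\fa$ or linear in $e$.

Put $\Pi=p-\vartheta_i$. On an overlap there is a unique canonical transformation $\psi_{ij}$ under which $q$ and $e$ change as they do in $E$, while $\Pi$ changes as a covector up to a term quadratic in $e$. It is composed of three maps:
\begin{itemize}
\item a point transformation;
\item a change of frame $e\mapsto g(q)e$, with $p_\alpha$ shifted by the quadratic Hamiltonian of $g^{-1}\pa_\alpha g$ so as to commute with the new $e$;
\item a shift of $p$ by $df_{ij}=\vartheta_i-\vartheta_j$, where dependence on $\la$ is understood by Taylor expansion.
\end{itemize}
By uniqueness the $\psi_{ij}$ satisfy the cocycle condition. At $\la=0$ they glue the $Y_i$ into a symplectic manifold $Y$.

Each $\psi_{ij}$ lifts to a unique isomorphism of Moyal algebras
\[
\Psi_{ij}=\psi_{ij}^*\circ(1+O(\la^2))
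\]
that is given by differential operators and equals $\psi_{ij}^*$ on $\fa$ and on functions linear in $e$. Uniqueness holds because these elements generate the polynomials in $p,e$, and polynomials determine a differential operator. It is therefore enough to construct the lift locally in $q$. Locally $\psi_{ij}$ is a product of affine canonical maps, which preserve the Moyal product, and flows of time dependent Hamiltonians $H_t\in\fa$. For such a flow we solve $\dot F=[H_t,F]_c$ by iteration in $\la^2$, starting from the classical solution. This gives an isomorphism of the required form, and by (\ref{exact}) it is classical on the stated elements.

The $\Psi_{ij}$ again satisfy the cocycle condition. Let $\rho_j$ be a partition of unity on $\Sigma$. The formula $F_i=\sum_j\Psi_{ij}(\rho_jF)$ identifies $C^\infty(Y)[[\la]]$ with the algebra of families satisfying $F_i=\Psi_{ij}F_j$. After normalizing the unit we obtain a star product $*'$ on $Y$.

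The equations $e=0$, $\Pi=0$ at $\la=0$ define a copy of $(\Sigma,\omega|_\Sigma)$ in $Y$, and $Y$ retracts onto it. Along it $TY=T(T^*\Sigma)\oplus E$. In the first summand the $p$-directions form a Lagrangian complement to $T\Sigma$. They are thus the graph of an antisymplectic isomorphism between $T\Sigma$ and its orthogonal complement. So the normal bundle of $\Sigma$ in $Y$ is $\oT\oplus E\cong\nu$.

To compute $\cl(*')$, take on $Y_i$ the derivation
\[
\cE_i=\la\pa_\la+p\,\pa_p+\tfrac12\,e\,\pa_e .
\]
Evaluation on generators shows that it commutes with the lifts of point transformations and changes of frame. The shift gives
\[
\cE_i-\cE_j=-[(1-\la\pa_\la)f_{ij},\cdot\,]_c .
\]
Hence $d=(1-\la\pa_\la)[\sigma]$. Modulo $\la^2$ the $\Psi_{ij}$ are canonical substitutions. So the commutator is equivalent to the Poisson bracket of the symplectic form of $Y$ plus the pullback of $\la\sigma_1$. By (\ref{cl}), $\cl(*')=[\sigma]$.

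Now let $\cL'$ consist of the families of the form
\begin{equation}\label{preq}
F_i=X_f^\alpha\,\Pi_\alpha+f+k_i(q,e),\qquad f\in D_\sigma ,
\end{equation}
where $X_f$ is the Hamiltonian vector field of $f$ for $\sigma$ and $k_i$ is quadratic in $e$. The transition maps preserve this form and the function $f$. Every $f$ occurs, because local choices of $k_i$ can be patched by the $\rho_i$.

We have $[\Pi_\alpha,\Pi_\beta]=-\sigma_{\alpha\beta}$, and therefore
\begin{align*}
[X_f\Pi+f,\;X_g\Pi+g]&=[X_f,X_g]\,\Pi-\sigma(X_f,X_g)+X_fg-X_gf\\
&=X_{[f,g]}\Pi+[f,g] .
\end{align*}
Brackets involving the $k_i$ are quadratic in $e$. By (\ref{exact}), $\cL'$ is a subalgebra of the commutator algebra, and $F\mapsto f$ is a homomorphism onto $D_\sigma$. This homomorphism is the restriction of
\[
TF=\sum_i\rho_i\,F_i|_{e=0,\;p=\vartheta_i},
\]
which has the form (ii). At $e=\Pi=0$ we have $[F_i,e]=0$ and $[F_i,\Pi_\beta]=-X_f^\alpha\sigma_{\alpha\beta}-\pa_\beta f=0$. This proves (i).

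By the symplectic neighbourhood theorem \cite{MS}, a tubular neighbourhood $O$ of $\Sigma$ in $M$ is symplectomorphic to a neighbourhood of $\Sigma$ in $Y$. On $O$ the products $*$ and $*'$ have the same class, so they are equivalent. We carry $\cL'$ and $T$ over to $O$ and fix a neighbourhood $O'$ of $\Sigma$ whose closure lies in $O$. Let $\cL$ consist of the series on $M$ that agree on $O'$ with an element of $\cL'$. A cutoff function shows that $T$ is still onto.

This proves that (c) implies (b), with the asserted $\sigma$. If $E$ is trivial, we may use a global frame and put $k_i=0$. Then (\ref{preq}) embeds $D_\sigma$ in the commutator algebra of $O$, and no quotient is needed.

\bigskip

{\bf 4.}
We turn to necessity. Let a realization modulo $\la^3$ be given. Fix $m\in\Sigma$ and put $V=T_m\Sigma$, $U=\nu_m$.

Consider the $F\in\cL$ with $dF_0(m)=0$. The 3-jets of their leading terms at $m$, without the constant term, form a Lie algebra $\fj_m$. Their quadratic parts form a quotient $\fg_m$. The kernel $\fc_m$ is a $\fg_m$-module of cubic forms on $T_mM$. By (i),
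\[
\fg_m\subset S^2V^*\oplus S^2U^*=\fsp(V)\oplus\fsp(U),
\]
and by (iii) $\fg_m$ projects onto $\fsp(V)$. By Levi's theorem there is a subalgebra $\fs\subset\fg_m$ that projects isomorphically. Fix any such $\fs$.

Choose Darboux coordinates $(z,v)$ at $m$ with $\Sigma=\{v=0\}$. Near $m$ the star product is equivalent to the Moyal product, and Moser's argument transforms $\sigma$ into $\omega|_\Sigma$. Both changes are of the form $1+O(\la)$. Passing to Taylor series, put
\[
W=\R[[z,v,\la]]/\la^3,\qquad B=\R[[z,\la]]/\la^3 ,
\]
with the bracket (\ref{moyal}) on $W$ and the Poisson bracket on $B$. By (ii), $T$ induces a continuous $\R[\la]$-linear map $W\to B$ with $TF=F_0|_{v=0}$ modulo $\la$.

Let $L\subset W$ be the closure of the image of $\cL$, and let $K=L\cap\ker T$. The spaces $W$ and $B$ are linearly compact. Thus a continuous linear map between closed subspaces has closed image and is open onto it. In particular $T(L)=B$. The leading terms of $L$ contain no monomials linear in $v$, and
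\begin{equation}\label{sat}
\la^2G\in K\quad\Longrightarrow\quad G_0(0)=0 .
\end{equation}

We may assume that $L$ contains the quadratic forms $\fs$ themselves, and that $T$ maps them to their projections in $S^2V^*$. To see this, give $z,v$ weight 1 and $\la$ weight 2. Let $W'$ consist of the $F\in W$ with $F_0$ first class and $dF_0(0)=0$. The map sending $F\in W'$ to the quadratic part of $F_0$ has a pronilpotent kernel, consisting of constants and elements of weight at least 3. By the Levi--Malcev theorem, applied weight by weight, $\fs$ lifts to $L\cap W'$. The lift is carried to $\fs$ by some $e^{\ad G}$ with $G\in W'$ of weight at least 3.

Replace $L$ by $e^{\ad G}L$ and $T$ by $e^{\ad g}\,T\,e^{-\ad G}$, where $g=G_0|_{v=0}$. Since $G_0$ is first class, all the properties above are preserved, and so are $\fg_m$ and $\fc_m$. A further conjugation by an element of $\exp\ad(\la B)$ puts $T(\fs)$ in the required form. Now $T:L\to B$ is $\fs$-equivariant.

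A {\it covariant of degree $d$} in an $\fs$-module is an equivariant map from $S^dV^*$ to that module. We write it as a homogeneous polynomial $F(\xi)$ in $\xi\in V^*$. All our modules are products of finite dimensional ones, so covariants lift along continuous equivariant surjections. Put
\[
\pi^{\alpha\beta}=[z^\alpha,z^\beta],\qquad \pi_{\alpha\beta}\pi^{\beta\gamma}=\delta_\alpha^\gamma,\qquad x=\xi_\alpha z^\alpha .
\]
Choose covariants $Q_1,Q_3$ in $L$ with $TQ_1=x$ and $TQ_3=x^3$.

For two cubic covariants define the invariant
\[
\langle F,G\rangle=[F(\eta),G(\xi)]_c\Big|_{\eta_\alpha\to\pi_{\alpha\beta}\pa/\pa\xi_\beta},
\]
with the derivatives placed on the left. This substitution sends $(\eta_\alpha\pi^{\alpha\beta}\xi_\beta)^3$ to
\[
\kappa=-2n(2n+1)(2n+2)\ne0 .
\]
The cubic covariants of $B$ are multiples of $x^3$. In $B$ we have $\langle x^3,x^3\rangle=0$, because there is no invariant quartic polynomial in $z$. Hence
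\begin{equation}\label{inK}
\langle F,G\rangle\in K\quad\mbox{for all cubic covariants $F,G$ in $L$.}
\end{equation}

Suppose that $\fs$ acts trivially on $U$. Then $Q_3=x^3h(v,\la)$ with $h(0,0)=1$, and the invariants of $W$ do not depend on $z$. The Poisson term of $\langle Q_3,Q_3\rangle$ has order at least 4 in $z$, so it is zero. By (\ref{moyal}), $\langle Q_3,Q_3\rangle=\la^2G$ with $G_0(0)=6\kappa$. This contradicts (\ref{sat}) and (\ref{inK}).

Since $\fs$ was arbitrary, we have shown that in every codimension
\begin{equation}\label{nogo}
\fg_m\ \mbox{does not contain}\ \fsp(V)\oplus0 .
\end{equation}

\bigskip

{\bf 5.}
In this section $J<2n$, so that $\dim U<4n$. Our aim is to determine the cubic covariants of $\fc_m$.

By Weyl's dimension formula, the nontrivial irreducible complex modules of $\fsp(V)$ of dimension less than $4n$ are $V_\C$ and, for $n=1,2$, an orthogonal module of dimension $2n+1$. The latter would occur at least twice in the symplectic module $U$, which is impossible. By (\ref{nogo}), $U$ is therefore the orthogonal sum of one copy of $V$ and a trivial module $U_0$. Choose linear coordinates $v=(w,u)$ adapted to this sum, with
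\[
[w^\alpha,w^\beta]=\ep\,\pi^{\alpha\beta},\qquad \ep=\pm1 .
\]

Put $y=\xi_\alpha w^\alpha$ and $\tau=z^\alpha\pi_{\alpha\beta}w^\beta$. Then $\fs$ is spanned by the forms $x^2+\ep y^2$. By the first fundamental theorem of invariant theory \cite{W}, a covariant of degree $d$ in $W$ is a form of degree $d$ in $x,y$ whose coefficients are series in $\tau,u,\la$.

We shall use the operators
\[
\delta_z=\frac{\pa^2}{\pa\xi_\alpha\pa z^\alpha},\qquad
\delta_w=\frac{\pa^2}{\pa\xi_\alpha\pa w^\alpha},\qquad
\delta F=\pi_{\alpha\beta}\Big[\frac{\pa Q_1}{\pa\xi_\beta},\frac{\pa F}{\pa\xi_\alpha}\Big]_c .
\]
Direct differentiation gives
\begin{equation}\label{div}
\begin{aligned}
\delta_z(x^iy^j\tau^l)&=i\,(2n+i+j+l-1)\,x^{i-1}y^j\tau^l,\\
\delta_w(x^iy^j\tau^l)&=j\,(2n+i+j+l-1)\,x^iy^{j-1}\tau^l .
\end{aligned}
\end{equation}
The leading term of $Q_1$ is first class, so its linear part is $x$. Thus $\delta$ acts as $\delta_z$ in lowest order.

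Let $F$ be a cubic covariant in $L$. The cubic part of $F_0$ is $ax^3+a_1xy^2+by^3$, since $x^2y$ is linear in $v$. By (\ref{div}) the quadratic part of $(\delta F)_0$ is $(2n+2)(3ax^2+a_1y^2)$. It lies in $\fg_m$, as does $x^2+\ep y^2$. So (\ref{nogo}) forces $a_1=3\ep a$, and the cubic part is
\begin{equation}\label{cub}
a\,(x^3+3\ep xy^2)+b\,y^3 .
\end{equation}
Here $a=1$ for $Q_3$, and $a=0$ for covariants in $K$.

Let $\cN$ be the closed space of invariants in $K$ that are divisible by $\tau^2$ modulo $\la^2$. For $\Theta\in\cN$ let $\chi(\Theta)$ be the value at the origin of the coefficient of $\la^2$.

If $F,F'$ are cubic covariants in $L$, the Poisson term of $\langle F,F'\rangle$ has order at least 4 in $(z,w)$. With (\ref{inK}) this gives $\langle F,F'\rangle\in\cN$. For $i+j=3$,
\[
\tfrac16P^3\big(x^iy^j(\eta),\,x^iy^j(\xi)\big)=i!\,j!\,\ep^j\,(\eta_\alpha\pi^{\alpha\beta}\xi_\beta)^3 ,
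\]
and different monomials pair to zero. Using (\ref{cub}) we get
\begin{equation}\label{pair}
\chi\langle F,F'\rangle=6\kappa\,(4aa'+\ep\, bb').
\end{equation}

If some cubic covariant in $K$ has $b\ne0$, we subtract a multiple of it from $Q_3$ so that $Q_3$ has $b=0$. In either case (\ref{pair}) now gives
\begin{equation}\label{orth}
\chi\langle Q_3,F\rangle=0\quad\mbox{for all cubic covariants $F$ in $K$.}
\end{equation}

We claim that $\chi=0$ on $\cN$. This does not follow directly from (\ref{sat}), since the operators $T_1,T_2$ need not annihilate multiples of $\tau^2$. Define
\[
\cC\Theta=\Big\langle Q_3,\;\big[Q_1(\xi),\,\delta[Q_3(\xi),\Theta]_c\big]_c\Big\rangle .
\]
For $\Theta\in\cN$ the second argument is a cubic covariant in the ideal $K$. Hence
\begin{equation}\label{chiC}
\cC\cN\subset\cN,\qquad \chi\circ\cC=0 .
\end{equation}

Modulo $\la^2$ the bracket is the Poisson bracket, and the invariants form the ring $R[[\tau]]$ with $R=\R[[u,\la]]/\la^2$. A bracket with $Q_1$ lowers the order in $(z,w)$ by at most one. A bracket with $Q_3$ raises it by at least one. Only derivatives in $z,w$ contribute to the lowest order, and they are $R$-linear. Therefore
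\begin{equation}\label{tri}
\cC\big(g\tau^k+O(\tau^{k+1})\big)=c_k\,g\,\tau^k+O(\tau^{k+1}),\qquad g,c_k\in R .
\end{equation}

To find the constant term $c_k(0)$ we replace $Q_1$ by $x$ and $Q_3$ by $x^3+3\ep xy^2+by^3$. With $\hat\xi^\beta=\xi_\alpha\pi^{\alpha\beta}$ we have $[x,\cdot\,]=\hat\xi\pa_z$ and
\begin{gather*}
[x^3+3\ep xy^2+by^3,\cdot\,]=3\Delta_\xi+3\ep y^2\hat\xi\pa_z+3\ep b\,y^2\hat\xi\pa_w,\\
\Delta_\xi=x^2\hat\xi\pa_z+2xy\,\hat\xi\pa_w .
\end{gather*}
The two terms following $3\Delta_\xi$ raise the degree in $w$, and no term lowers it. The final result is a multiple of $\tau^k$, so these two terms can be dropped. From $\hat\xi\pa_z\tau=y$, $\hat\xi\pa_w\tau=-x$ and (\ref{div}), the first three steps of $\cC$ are
\begin{align*}
\Delta_\xi\tau^k&=-k\,x^2y\tau^{k-1},\\
\delta_z(x^2y\tau^{k-1})&=2(2n+k+1)\,xy\tau^{k-1},\\
[x,\,xy\tau^{k-1}]&=(k-1)\,xy^2\tau^{k-2}.
\end{align*}
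In the last step $\Delta_\eta$ becomes $-(I_z^2\delta_z+2I_zI_w\delta_w)$, where
\[
I_z=z^\alpha\pi_{\alpha\beta}\frac{\pa}{\pa\xi_\beta},\qquad I_w=w^\alpha\pi_{\alpha\beta}\frac{\pa}{\pa\xi_\beta}.
\]
Here $I_zx=I_wy=0$ and $I_zy=-I_wx=\tau$. On $xy^2\tau^{k-2}$ this operator gives $-(2-4)(2n+k)\tau^k$. Altogether
\begin{equation}\label{eig}
c_k(0)=-36\,k(k-1)(2n+k)(2n+k+1),
\end{equation}
which is nonzero for $k\ge2$.

By (\ref{sat}), $\chi$ descends to a continuous functional on the image $\bar\cN\subset\tau^2R[[\tau]]$ of $\cN$. Suppose $\chi\ne0$. By continuity there is a largest $k\ge2$ such that $\chi$ does not vanish on the elements of $\bar\cN$ divisible by $\tau^k$. On these elements $\chi$ depends only on the coefficient $g$ of $\tau^k$, and it does so continuously. We can thus choose one of them, $\Theta$, with $\chi(\Theta)\ne0$ and with $g$ of the largest possible order in $u,\la$.

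By (\ref{tri}), the coefficient of $\tau^k$ in $\cC\Theta-c_k(0)\Theta$ has higher order. Hence $\chi(\cC\Theta)=c_k(0)\chi(\Theta)\ne0$. This contradicts (\ref{chiC}) and proves the claim.

Applying the claim and (\ref{pair}) to $\langle Q_3,Q_3\rangle$, we get
\[
4+\ep b^2=0 .
\]
So $\ep=-1$ and $b=\pm2$. Changing the sign of $w$ if necessary, we take $b=-2$. Since $b\ne0$, our choice of $Q_3$ shows that all cubic covariants in $K$ have zero cubic part. Any cubic covariant in $L$ differs from an $\R[\la]$-multiple of $Q_3$ by one in $K$. Finally, every cubic covariant in $\fc_m$ lifts to $L$.

We conclude that the cubic covariants of $\fc_m$ are exactly the multiples of
\begin{equation}\label{root}
x^3-3xy^2-2y^3=(x+y)^2(x-2y).
\end{equation}

\bigskip

{\bf 6.}
We still assume $J<2n$. The double factor in (\ref{root}) will provide the subbundle in (c). Some care is needed, because the dimension of $\fg_m$ may jump as $m$ varies. Make the choices of Sections 4 and 5 at every point, in an arbitrary way. We write $x_\xi,y_\xi\in T_m^*M$ for the values of $x,y$ at $\xi\in T_m^*\Sigma$.

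The ideal $\fk=\fg_m\cap S^2U^*$ is an $\fs$-module. By (\ref{nogo}) it has no component spanned by the $y_\xi y_\eta$. It is therefore spanned by a subspace $\fk_0\subset S^2U_0^*$ and the products $y_\xi l$, where $l$ runs over a subspace $\ell_m\subset U_0^*$. The bracket $[y_\xi l,y_\eta l']$ contains the term $[l,l']\,y_\xi y_\eta$, so $\ell_m$ is isotropic. Also $[\fk_0,\ell_m]\subset\ell_m$.

It follows that $\fg_m$ preserves $\ell_m$ and
\[
\Gamma_m=\{x_\xi+y_\eta+l\;:\;\xi,\eta\in V^*,\ l\in\ell_m\}.
\]
It acts on $\Gamma_m/\ell_m\cong V^*\oplus V^*$ diagonally, through $\fsp(V)$. Since $\ep=-1$, the subspace
\[
\Lambda_m=\{x_\xi+y_\xi+l\;:\;\xi\in V^*,\ l\in\ell_m\}\subset T_m^*M
\]
is isotropic.

Fix $m_0\in\Sigma$ and $0\ne\xi\in T_{m_0}^*\Sigma$. We construct a smooth local section $\mu_m\in\Lambda_m$ such that $\mu_{m_0}$ restricts to $\xi$.

Every element of $\fj_{m_0}$ extends to a smooth local family of elements of $\fj_m$. Indeed, represent it by $F\in\cL$. Choose $G_1,\dots,G_{2n}\in\cL$ whose leading terms are coordinates on $\Sigma$ near $m_0$. Then subtract from $F$ the combination of the $G_\alpha$ that cancels $dF_0(m)$.

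Choose $\eta$ with $[x_\eta,x_\xi]=1$. Let $H_m\in\fj_m$ be a smooth family whose quadratic part at $m_0$ is $x_\eta x_\xi-y_\eta y_\xi$. Its eigenvalues on $T_{m_0}^*M$ are $1,1,-1,-1,0,\dots,0$. For $m$ near $m_0$, let $Z_m\subset T_m^*M$ be the plane belonging to the eigenvalues near 1.

On $T_m^*\Sigma$ there is just one such eigenvalue. It has a smooth eigenvector $\xi_m$ with $\xi_{m_0}=\xi$. This eigenvalue occurs twice in $\Gamma_m/\ell_m$. Hence $Z_m\subset\Gamma_m$, and $Z_m$ has a basis
\[
x_{\xi_m},\quad y_{\xi_m}+l_m\qquad\mbox{with } l_m\in\ell_m .
\]

Consider $\ad H_m$ on all 3-jets without constant and linear terms. Its eigenvalues are sums of two or three eigenvalues on $T_m^*M$. Those near 3 belong to the subspace $S^3Z_m$. The corresponding spectral projection is smooth in $m$. It is a polynomial in $\ad H_m$, so it preserves $\fj_m$. Apply it to a smooth family in $\fj_m$ through $(x_\xi+y_\xi)^2(x_\xi-2y_\xi)$. The result is a smooth nonzero family
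\[
\gamma_m=p_m(x_{\xi_m},\,y_{\xi_m}+l_m)\in\fc_m ,
\]
where $p_m$ is a binary cubic form.

The terms containing $l_m$ have degree at most 2 in $z,w$. So the $S^3V^*$-isotypic component of $\gamma_m$ is $p_m(x_{\xi_m},y_{\xi_m})$, and this component lies in $\fc_m$. As $S^3V^*$ is irreducible, the whole covariant $p_m(x,y)$ lies in $\fc_m$. It is thus a multiple of (\ref{root}), and $\gamma_m$ has the double factor
\[
\mu_m=x_{\xi_m}+y_{\xi_m}+l_m\in\Lambda_m .
\]
The Hessian of a binary cubic with exactly one double factor $\mu$ is a nonzero multiple of $\mu^2$. So the line $\R\mu_m$ is smooth in $m$. Since $\mu_m$ restricts to $\xi_m$, the section $\mu_m$ is smooth too.

Taking $2n$ such sections near each point and a partition of unity, we obtain a smooth bundle map
\[
T^*\Sigma\to T^*\Sigma\oplus\nu^*,\qquad \xi\mapsto(\xi,\iota\xi),
\]
with values in the spaces $\Lambda_m$. These spaces are isotropic, so $\iota$ reverses the symplectic form. Identifying the bundles with their duals, we get a symplectic embedding $\oT\to\nu$. Thus (a) implies (c) when $J<2n$.

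For $J\ge2n$, condition (c) always holds. Choose compatible complex structures. Unitary embeddings of $\oT$ in $\nu$ are sections of a bundle with fibre $U(J)/U(J-n)$. This fibre is $2(J-n)$-connected, and $\dim\Sigma=2n\le2(J-n)$, so a section exists. This completes the proof of the Theorem.

\bigskip

{\bf 7.}
We end with some consequences. First, (\ref{nogo}) shows that no realization modulo $\la^3$ has all of $\Omega$ as its set of leading terms. Passing to a smaller algebra of first class functions is unavoidable.

Next let $M=\R^{2N}$, and let $\Sigma$ be given by $2J$ globally defined second class constraints, as in \cite{B1}. Since $H^2(M,\R)=0$, we can take $\sigma=\omega|_\Sigma$ for every star product.

The differentials $d\varphi_j$ trivialize $\nu$ as a real bundle. Hence $T\Sigma$ is stably trivial as a real bundle, and $T\Sigma\oplus\oT\cong T\Sigma\otimes\C$ is stably trivial as a complex bundle. The complex bundle $T\Sigma\oplus\nu$ is trivial. So $\nu$ and $\oT$ are stably isomorphic. Stably isomorphic complex bundles of rank $J$ over a manifold of dimension at most $2J$ are isomorphic \cite{H}. For $J\ge n$ we obtain $\nu\cong\oT\oplus\C^{J-n}$, while for $J<n$ condition (c) fails.

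Since $n=N-J$, we have shown that {\it on $\R^{2N}$ the Dirac bracket algebra has an exact realization if and only if $2J\ge N$.} In that case $E$ is trivial. By Section 3 there is, near $\Sigma$, an injective linear map $Q$ into series with first class leading term such that
\[
[Qf,Qg]_c=Q[f,g]_D,\qquad Qf|_\Sigma=f+O(\la)
\]
for all $f,g\in A_D/\Phi$. For $2J<N$ no choice of subalgebra, first class constraints or differential corrections works beyond first order in $\la$.

On a general phase space, counting constraints is not enough. Let $\Sigma=\C P^n$ be a linear subspace of $M=\C P^N$, and let $h$ be the hyperplane class. If $\nu\cong\oT\oplus E$, the total Chern class of $E$ is
\[
(1+h)^J(1-h)^{-n-1}.
\]
Its coefficient of $h^n$ is positive, so the complex rank $J-n$ of $E$ is at least $n$. Hence an exact realization exists if and only if $N\ge3n$. In particular, the bound $J\ge2n$ that guarantees existence cannot be lowered for any $n$.

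\begin{thebibliography}{99}
\bibitem{D} P.A.M. Dirac, {\it Lectures on Quantum Mechanics} (Yeshiva University, New York, 1964).
\bibitem{BFF} I.A. Batalin, E.S. Fradkin and T.E. Fradkina, {\it Nucl. Phys.} {\bf B332} (1990) 723.
\bibitem{B1} A.V. Bratchikov, {\it Realization of the Dirac bracket algebras through first class functions and quantization of constrained systems}, hep-th/0204019.
\bibitem{B2} A.V. Bratchikov, {\it First class functions in constrained second class systems}, math-ph/0310066; {\it New realizations of observables in dynamical systems with second class constraints}, hep-th/0312240.
\bibitem{BGL} I.A. Batalin, M.A. Grigoriev and S.L. Lyakhovich, {\it Star product for second class constraint systems from a BRST theory}, hep-th/0101089.
\bibitem{KRF} M.I. Krivoruchenko, A.A. Raduta and A. Faessler, {\it Quantum deformation of the Dirac bracket}, hep-th/0507049.
\bibitem{G} H.J. Groenewold, {\it Physica} {\bf 12} (1946) 405.
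\bibitem{VH} L. Van Hove, {\it Acad. Roy. Belg. Cl. Sci. M\'em.} {\bf 26} (1951), no. 6.
\bibitem{So} J.-M. Souriau, {\it Commun. Math. Phys.} {\bf 1} (1966) 374.
\bibitem{J} A. Joseph, {\it Commun. Math. Phys.} {\bf 17} (1970) 210.
\bibitem{Go} M.J. Gotay, {\it Obstructions to quantization}, math-ph/9809011.
\bibitem{GL} M.A. Grigoriev and S.L. Lyakhovich, {\it Fedosov deformation quantization as a BRST theory}, hep-th/0003114.
\bibitem{S} S. Sternberg, {\it Proc. Natl. Acad. Sci. USA} {\bf 74} (1977) 5253.
\bibitem{R} A.N. Rudakov, {\it Math. USSR-Izv.} {\bf 9} (1975) 465.
\bibitem{De} P. Deligne, {\it Selecta Math. (N.S.)} {\bf 1} (1995) 667.
\bibitem{GR} S. Gutt and J. Rawnsley, {\it J. Geom. Phys.} {\bf 29} (1999) 347.
\bibitem{N} N. Neumaier, {\it Local $\nu$-Euler derivations and Deligne's characteristic class of Fedosov star products and star products of special type}, math/9905176.
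\bibitem{MS} D. McDuff and D. Salamon, {\it Introduction to Symplectic Topology} (Oxford University Press, 1998).
\bibitem{W} H. Weyl, {\it The Classical Groups} (Princeton University Press, 1946).
\bibitem{H} D. Husemoller, {\it Fibre Bundles}, 3rd ed. (Springer, 1994).
\end{thebibliography}
\end{document}
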